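\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Detecting Unbordered Words in Regular Languages:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a nondeterministic finite automaton with $n$ states, we ask which
lengths must be examined to learn whether it accepts an unbordered word,
or infinitely many. Anderson, Loftus, Rampersad, Santean, and Shallit
answered both questions. We derive their theorems from a single
elementary lemma on words. The bounds improve along the way: in
particular, an accepted unbordered word of length at least $10n$ forces
infinitely many, where the earlier threshold was quadratic in $n$.
\end{abstract}

\section{Introduction}

Let $L$ be the language of a nondeterministic finite automaton (NFA)
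with $n$ states. A word is \emph{bordered} if it has the form $bcb$ with
$b$ non-empty, and \emph{unbordered} otherwise. Two questions concern us:

\begin{enumerate}
\item If $L$ has an unbordered word of length at least $N$, how far past
$N$ must we look to find one?
\item How long must an unbordered word of $L$ be to guarantee that $L$
has infinitely many?
\end{enumerate}

Questions of this kind have been studied for other classes of words.
Horv\'ath, Karhum\"aki, and Kleijn \cite{HKK} gave a linear bound on the
length of a shortest non-palindrome in $L$, and Ito, Katsura, Shyr, and
Yu \cite{IKSY} did likewise for primitive words and deterministic
automata. Unbordered words were treated by Anderson, Loftus, Rampersad,
Santean, and Shallit \cite[Section~11]{ALRSS}. The two theorems that
they single out as the main results are the two parts of the following
statement.

\begin{theorem}[Anderson et al.]\label{old}
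Let $L$ be the language of an NFA with $n$ states.
\begin{itemize}
\item[(a)] Let $N \geq 0$. If $L$ has no unbordered word with length in
$[N,\, 2N+6n+1]$, then it has no longer unbordered word. In particular,
if $L$ has an unbordered word, it has one of length at most $6n+1$.
\item[(b)] $L$ has infinitely many unbordered words if and only if it
has one with length in $[4n^2+6n+2,\, 8n^2+18n+5]$.
\end{itemize}
\end{theorem}

The proof in \cite{ALRSS}, the only one we know of, rests on four lemmas,
among them the solution of the equation $xy=yz$ by Lyndon and
Sch\"utzenberger \cite{LS}. It then analyzes a shortest counterexample
for (a) and a longest one for (b). Each analysis runs through three
claims, and compares the borders of four modified copies of the word.

We keep three ideas from that proof: to replace the middle of an
accepted word by a short path, to extract a period from the resulting
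borders, and to finish by exhibiting a prefix and a suffix that are
conjugate. The new point is to always retain \emph{more of one end of the
word than of the other}. A border of the shortened word then lies wholly
inside the longer end, and all we need to remember about it is that one
word is a factor of another. This removes the word equations, the case
analysis on border lengths, and the extremal counterexamples. It also
lets one lemma serve for both parts of the theorem.

The paper is arranged as follows. Section~\ref{nn} fixes notation. In
Section~\ref{one} we prove the lemma and a stronger form of
Theorem~\ref{old}(a). In Section~\ref{inf} we use the lemma again to
prove a stronger form of Theorem~\ref{old}(b). No result from the papers
above is used in the proofs.

\section{Notions and notation}\label{nn}

We write $|w|$ for the length of a word $w$, and $w^R$ for its reversal.
A \emph{factor} of $w$ is a block of consecutive letters of $w$. A
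\emph{border} of $w$ is a non-empty word of length at most $|w|/2$ that
is both a prefix and a suffix of $w$. Thus $w$ is bordered exactly when
it has a border. A word $a_1 \cdots a_\ell$ has \emph{period} $d \geq 1$
if $a_j = a_{j+d}$ for $1 \leq j \leq \ell-d$. Words of the form
$\alpha\beta$ and $\beta\alpha$ are \emph{conjugate}.

We allow an NFA to have several initial states. Reversing the transitions
and exchanging initial and final states then turns an $n$-state NFA for
$L$ into an $n$-state NFA for $L^R$. Since reversal preserves both length
and the property of being unbordered, we may replace $L$ by $L^R$ in our
proofs. About an $n$-state NFA we use only two further facts: a path of
length $n$ repeats a state, and if one state is reachable from another,
it is reachable by a path of length less than $n$.

We also need the following standard observation.

\begin{lemma}\label{conj}
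Let $1 \leq d \leq |t|/2$. If the prefix and the suffix of $t$ of length
$d$ are both factors of one word with period $d$, then $t$ has a border
of length at most $d$.
\end{lemma}

\begin{proof}
In a word with period $d$, sliding a window of length $d$ one place to
the right moves its first letter to the end. So the prefix and the suffix
are conjugate. Write them as $\alpha\beta$ and $\beta\alpha$ with
$\alpha$ non-empty (if they are equal, take $\beta$ empty). Then $\alpha$
is a border of $t$.
\end{proof}

\section{Testing for at least one unbordered word}\label{one}

We first show that a long unbordered word has a short prefix and a
slightly longer suffix that rule out short borders, whatever is placed
between them.

\begin{lemma}\label{key}
Let $r \geq 0$ and $m \geq 1$ be integers, and let $w$ be an unbordered
word with $|w| \geq 2r+5m$. Then $w$ or $w^R$ can be written as $ugv$,
where $r < |u| \leq r+2m$ and $|v| = |u|+m$, in such a way that
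\begin{equation}\tag{$*$}
\text{no non-empty suffix of $v$ is a prefix of a word beginning with $u$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $p_i$ and $s_i$ be the prefix and the suffix of $w$ of length $i$.
Suppose that
\begin{equation}\label{occ}
p_i \text{ is a factor of } s_{i+m}
\quad\text{and}\quad
s_i \text{ is a factor of } p_{i+m}
\qquad\text{whenever } r < i \leq r+2m.
\end{equation}
Then $p_{r+m}$ occurs in $s_{r+2m}$, which in turn occurs in $p_{r+3m}$.
The latter occurrence is not at the start, since $w$ is unbordered. Hence
$p_{r+m}$ occurs in $w$ with exactly $d$ letters before it, for some $d$
with $1 \leq d \leq 2m$. In other words, $p_{r+m+d}$ has period $d$. By
\eqref{occ} with $i = r+d$, this periodic word contains $s_{r+d}$, and so
it contains both $p_d$ and $s_d$. By Lemma~\ref{conj}, $w$ is bordered, a
contradiction.

So \eqref{occ} fails for some $i$ with $r < i \leq r+2m$. After reversing
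$w$ if necessary, we may assume that $u = p_i$ is not a factor of
$v = s_{i+m}$. Since $2i+m \leq |w|$, we can write $w = ugv$. Now let $b$
be a non-empty suffix of $v$ that is a prefix of a word beginning with
$u$. Either $b$ is a prefix of $u$, making $b$ a border of $w$, or $u$ is
a prefix of $b$, making $u$ a factor of $v$. Both are impossible, so
$(*)$ holds.
\end{proof}

\begin{theorem}\label{short}
Let $L$ be the language of an NFA with $n$ states, and let $N \geq 0$ be
an integer. If $L$ has an unbordered word of length at least $N$, then it
has an unbordered word $t$ with $N \leq |t| < N+6n$.
\end{theorem}

\begin{proof}
Let $w \in L$ be unbordered with $|w| \geq N$. We may assume that
$|w| \geq N+6n$, as otherwise $t = w$ will do. Apply Lemma~\ref{key} with
$r = \lfloor N/2 \rfloor$ and $m = n$. Reversing $L$ if necessary, we get
$w = ugv$. In an accepting path for $w$, replace the part that reads $g$
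by a shortest path with the same endpoints. This gives a word
$t = uhv \in L$ with $|h| < n$, and
\[
N \leq 2(r+1) \leq |t| < 2|v| \leq 2r+6n \leq N+6n .
\]
Since $|t| < 2|v|$, a border of $t$ would be a suffix of $v$. It would
also be a prefix of $t$, contrary to $(*)$. So $t$ is unbordered.
\end{proof}

Theorem~\ref{old}(a) follows, because $N+6n \leq 2N+6n+1$. Taking $N=0$,
we can decide whether $L$ has an unbordered word by inspecting its words
of length less than $6n$.

\section{Testing for infinitely many unbordered words}\label{inf}

To produce long unbordered words we pump a loop. The next lemma shows
that only short borders need to be excluded.

\begin{lemma}\label{pump}
Let $t = xy^kz$, where $y$ is non-empty and $|x| \leq |z| \leq |t|/2$.
If $t$ is bordered, then it has a border of length at most $|yz|$.
\end{lemma}

\begin{proof}
Suppose $b$ is a border of $t$ with $|b| > |yz|$. Since
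$|b| \leq |t|/2 \leq |t|-|z| \leq |t|-|x|$, the word $b$ is a suffix of
$y^kz$ and a prefix of $xy^k$. As $b$ is longer than both $yz$ and $xy$,
its first $|y|$ letters form a factor of $y^k$, and so do its last $|y|$
letters. These are also the first and last $|y|$ letters of $t$. By
Lemma~\ref{conj}, $t$ has a border of length at most $|y|$.
\end{proof}

\begin{theorem}\label{long}
Let $L$ be the language of an NFA with $n$ states. If $L$ has an
unbordered word of length at least $10n$, then it has infinitely many
unbordered words.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{key} to such a word $w$, with $r = 0$ and $m = 2n$.
Reversing $L$ if necessary, we get $w = ugv$ with $|v| = |u|+2n$. Fix an
accepting path for $w$. While reading the first $n$ letters of $v$, the
path repeats a state $q$. Hence $v$ has a suffix $yz$, where $y$ labels a
non-empty loop at $q$, the word $z$ leads from $q$ to a final state, and
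$|z| \geq |u|+n$. Some word $h$ with $|h| < n$ leads to $q$ from the
state that the path reaches after $u$. Put $x = uh$. Then
$xy^*z \subseteq L$ and $|x| \leq |z|$.

Let $k \geq 1$ be any integer with $|xy^k| \geq |z|$. If $xy^kz$ were
bordered, then by Lemma~\ref{pump} it would have a border that is a
suffix of $yz$, and hence of $v$. Since $xy^kz$ begins with $u$, this
contradicts $(*)$. So $xy^kz$ is unbordered for all such $k$.
\end{proof}

\begin{corollary}\label{test}
Let $L$ be the language of an NFA with $n$ states, and let $N \geq 10n$
be an integer. Then $L$ has infinitely many unbordered words if and only
if it has an unbordered word $t$ with $N \leq |t| < N+6n$.
\end{corollary}

\begin{proof}
If there are infinitely many, then one has length at least $N$, and
Theorem~\ref{short} applies. The converse is Theorem~\ref{long}.
\end{proof}

To obtain Theorem~\ref{old}(b), put $N = 4n^2+6n+2$. Then
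$N-10n = (2n-1)^2+1 > 0$ and $N+6n \leq 8n^2+18n+5$, so
Corollary~\ref{test} gives the ``only if'' direction and
Theorem~\ref{long} gives the ``if'' direction. Taking $N = 10n$ instead,
we can decide whether $L$ has infinitely many unbordered words by
inspecting its words with length in $[10n,\, 16n-1]$.

Theorem~\ref{long} is optimal up to a constant factor, as a variant of an
example in \cite{ALRSS} shows. For $n \geq 4$, the language
${\tt a}{\tt b}^*{\tt a}{\tt b}^{n-3}$ has an $n$-state NFA. The only
possible border of ${\tt a}{\tt b}^j{\tt a}{\tt b}^{n-3}$ is
${\tt a}{\tt b}^{n-3}$, so this word is unbordered exactly when
$j < n-3$. The language therefore has only finitely many unbordered
words, and the longest has length $2n-5$.

\section{Final remarks}

Both parts of Theorem~\ref{old} come from Lemma~\ref{key}: the first by
taking a shortest path between $u$ and $v$, and the second by also
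pumping a loop near the start of $v$. The table compares the resulting
bounds for an NFA with $n$ states.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Anderson et al.\ \cite{ALRSS} & this paper \\
\hline
upper bound on a shortest unbordered word & $6n+1$ & $6n-1$ \\
\hline
the same, among words of length $\geq N$ & $2N+6n+1$ & $N+6n-1$ \\
\hline
length that forces infinitely many & $4n^2+6n+2$ & $10n$ \\
\hline
largest length inspected to test infiniteness & $8n^2+18n+5$ & $16n-1$ \\
\hline
\end{tabular}
\end{center}

We have not tried to optimize the constants; for the first row,
\cite{ALRSS} gives a lower bound of $2n-3$. That paper also asks whether
the two decision problems can be solved in polynomial time, and our
arguments do not settle this.

\end{document}
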